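\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\up}{\uparrow}

\title{A pathwise proof of convergence for the diffusive\\
matrix model of invariant $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Allez and Guionnet that the
eigenvalues of their diffusive matrix model converge to a Dyson Brownian
motion. We compare the eigenvalues with a small perturbation of the limiting
path, chosen so that it never meets a collision. The comparison is
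deterministic, is the same in the colliding and non-colliding regimes, and
gives almost sure convergence under an explicit coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

For $\theta,\gamma>0$, the Gaussian $\beta$-ensemble with inverse temperature
$\theta$ is the probability measure on $\R^d$ proportional to
\[
\prod_{i<j}|x_i-x_j|^{\theta}\,e^{-\frac{\gamma}{2}\sum_i x_i^2}\,dx\,.
\]
Its Langevin dynamics is the Dyson Brownian motion
\[
dx_i(t)=-\gamma x_i(t)\,dt+\sqrt2\,db_i(t)
+\theta\sum_{j\neq i}\frac{dt}{x_i(t)-x_j(t)}\,.
\]
For $\theta=1$ and $\theta=2$, this system describes the spectrum of a
symmetric or Hermitian Ornstein--Uhlenbeck process \cite{Dyson}. C\'epa and
L\'epingle \cite{CL} solved it for every $\theta>0$, including the range
$\theta<1$ where the particles collide.

Several matrix models are available for other values of $\theta$. The
tridiagonal ensembles of Dumitriu and Edelman \cite{DE} were given a dynamics
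by Holcomb and Paquette \cite{HP}. Huang, Inauen and Menon \cite{HIM}
constructed a Hermitian diffusion with the required eigenvalues, defined for
all times when $\theta\ge1$. We are concerned with the invariant model of
Allez, Bouchaud and Guionnet \cite{ABG}. On each time interval of length $1/n$,
a coin with bias $p$ selects either a symmetric ($\beta=1$) or Hermitian
($\beta=2$) Brownian increment, or an increment which commutes with the current
matrix. The main theorem of Allez and Guionnet \cite{AG} states that the
ordered eigenvalues $\lambda^n$ converge to the Dyson Brownian motion $\lambda$
with $\theta=p\beta$.

The proof in \cite{AG}, which is the only one we know, first establishes
convergence up to the first collision, by martingale and regularity estimates.
To go further, it pulls the particles apart at each collision and bounds the
number of these operations. This in turn requires estimates on triple
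collisions, on simultaneous collisions and on hitting times of Bessel
processes.

Our purpose is to prove the theorem without any of these estimates. The idea is
to modify the limit. We add to $\lambda$ a small corrector, after which its
repulsion is switched on and off by the same coins as that of $\lambda^n$. We
then add a small multiple of $(1,2,\dots,d)$, after which all its gaps are
larger than those of $\lambda$. By monotonicity of the drift, the distance from
$\lambda^n$ to this new path is bounded by an error involving only $\lambda$
and the perturbation, and the error vanishes by dominated convergence. No
tightness or a priori bound on $\lambda^n$ is needed.

The ingredients have precedents. Monotonicity of the drift underlies
\cite{CL}, and the differential inequality we draw from it is standard for
monotone evolution equations \cite{Brezis}. The coupling through a common
Brownian motion and the contraction under reordering both appear in \cite{AG}.
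So does the shift along $(1,2,\dots,d)$, which is applied there at every
collision, following a suggestion of Garban. Correctors are a classical tool in
averaging, as in the perturbed test function method \cite{Evans}. Our
contribution is to combine the corrector with a single shift which dominates
it. We use no result of \cite{AG}, and we do not discuss the part of that paper
devoted to eigenvectors.

\section{Statement of the results}\label{sec:results}

Fix $d\ge2$, $\beta\in\{1,2\}$, $\gamma>0$ and $p\in(0,1]$; for $p=0$, see
Remark \ref{rem:zero}. All matrices are $d\times d$, real symmetric if
$\beta=1$ and Hermitian if $\beta=2$. The matrix Brownian motion $H^\beta$ has
entries
\[
H^\beta_{ii}=\sqrt2\,B_{ii}\,,\qquad
H^\beta_{ij}=B_{ij}+\sqrt{-1}\,(\beta-1)\widetilde B_{ij}\quad(i<j)\,,
\]
where the $B_{ij},\widetilde B_{ij}$ are independent standard real Brownian
motions. Let $(B^1,\dots,B^d)$ be a standard Brownian motion in $\R^d$ and, for
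each $n\ge1$, let $(\epsilon^n_k)_{k\ge0}$ be i.i.d.\ Bernoulli variables with
mean $p$, which we call the coins. These three objects are independent. We
write $\epsilon^n(t)=\epsilon^n_{\lfloor nt\rfloor}$.

\begin{definition}[\cite{ABG,AG}]\label{def:M}
Let $M_0$ be a matrix with distinct eigenvalues. The process $M_n^\beta$ starts
from $M_0$ and solves
\[
dM^\beta_n(t)=-\gamma M^\beta_n(t)\,dt+\epsilon^n(t)\,dH^\beta(t)
+(1-\epsilon^n(t))\sqrt2\sum_{i=1}^d\chi^n_i(\lfloor nt\rfloor/n)\,dB^i(t)\,,
\]
where $\chi_i^n(s)$ is the spectral projector of the $i$-th smallest eigenvalue
of $M_n^\beta(s)$. We denote by $\lambda^n(t)\in\R^d$ the vector of eigenvalues
of $M_n^\beta(t)$ in non-decreasing order.
\end{definition}

Proposition \ref{prop:law} will confirm that the spectrum is almost surely
simple at the times $k/n$, so that the definition makes sense.

To describe the limit, let $W=\{x\in\R^d:x_1<\dots<x_d\}$, with closure $\Wb$.
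We write $|\cdot|$ for the Euclidean norm and $(e_i)$ for the canonical basis,
and we set for $x\in W$
\begin{equation}\label{eq:F}
F(x)=\sum_{i<j}\frac{e_j-e_i}{x_j-x_i}\,,\qquad\text{that is,}\qquad
F_i(x)=\sum_{j\ne i}\frac1{x_i-x_j}\,.
\end{equation}
For $\theta>0$ and a standard Brownian motion $b$ in $\R^d$, the Dyson equation
reads
\begin{equation}\label{eq:dyson}
dx(t)=-\gamma x(t)\,dt+\sqrt2\,db(t)+\theta F(x(t))\,dt\,,\qquad x(t)\in\Wb\,.
\end{equation}
As usual, a solution is a continuous adapted process for which the integral
form of the equation makes sense and holds. In particular, almost surely,
\begin{equation}\label{eq:int}
x(t)\in W\ \text{ for almost every }t\,,\qquad
\int_0^T|F(x(t))|\,dt<\infty\ \text{ for all }T\,.
\end{equation}
By \cite[Theorem 3.1]{CL}, equation \eqref{eq:dyson} has a unique strong
solution for every $\theta>0$ and every starting point in $\Wb$. Let $\lambda$
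be the solution with $\theta=p\beta$ which starts from the ordered spectrum of
$M_0$. The only properties of $\lambda$ that we use are \eqref{eq:dyson} and
\eqref{eq:int}.

\begin{theorem}\label{main}
For every $T<\infty$, the process $(\lambda^n(t))_{t\in[0,T]}$ converges in law
to $(\lambda(t))_{t\in[0,T]}$ in $\mathcal C([0,T],\R^d)$, for the uniform
topology. Moreover, copies of the processes $\lambda^n$ and $\lambda$ can be
constructed on one probability space so that the convergence is almost sure.
\end{theorem}

The first assertion is the main theorem of \cite{AG}. The second is observed
there in the non-colliding case $p\beta\ge1$.

Section \ref{sec:drift} contains three elementary inequalities. In Section
\ref{sec:coupling} we construct the coupling, and in Section \ref{sec:proof} we
prove that it converges.

\section{Properties of the drift}\label{sec:drift}

Let $x^\up\in\Wb$ denote the non-decreasing rearrangement of $x\in\R^d$, and
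let $\rho=(1,2,\dots,d)$.

\begin{lemma}\label{lem:ineq}
The following inequalities hold.
\begin{enumerate}
\item[(i)] For $x,y\in W$, we have $\langle x-y,F(x)-F(y)\rangle\le0$.
\item[(ii)] For $x\in\R^d$ and $y\in\Wb$, we have $|x^\up-y|\le|x-y|$.
\item[(iii)] For $x,v\in W$, we have $|F(x+v)|\le\sqrt2\,|\rho|\,|F(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:F}, the scalar product is a sum over $i<j$ of terms
$(a-a')(1/a-1/a')\le0$, where $a=x_j-x_i>0$ and $a'=y_j-y_i>0$.

(ii) If $i<j$ and $x_i>x_j$, exchanging $x_i$ and $x_j$ lowers $|x-y|^2$ by
$2(x_i-x_j)(y_j-y_i)\ge0$. Finitely many such exchanges turn $x$ into $x^\up$.

(iii) The gaps of $x+v$ are larger than those of $x$, so that
\[
|F(x+v)|\le\sum_{i<j}\frac{\sqrt2}{x_j-x_i}
\le\sqrt2\sum_{i<j}\frac{j-i}{x_j-x_i}
=\sqrt2\,\langle\rho,F(x)\rangle\le\sqrt2\,|\rho|\,|F(x)|\,.\qedhere
\]
\end{proof}

\section{A coupling for the eigenvalues of
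\texorpdfstring{$M_n^\beta$}{the matrix process}}\label{sec:coupling}

We need Dyson's classical theorem in the following form. \emph{If $M(0)$ is a
fixed matrix with distinct eigenvalues and $dM=-\gamma M\,dt+dH^\beta$, then the
ordered spectrum of $M$ has the law of the solution of \eqref{eq:dyson} with
$\theta=\beta$, started from the ordered spectrum of $M(0)$. Almost surely, this
solution stays in $W$ at all times.} For $\gamma=0$ this is, up to
normalization, \cite[Theorem 4.3.2 and Lemma 4.3.3]{AGZ}. The case $\gamma>0$
follows by a deterministic time change, since $M$ has the law of
$t\mapsto e^{-\gamma t}\big(M(0)+H^\beta(\frac{e^{2\gamma t}-1}{2\gamma})\big)$
and $F$ is homogeneous of degree $-1$.

Theorem \ref{main} involves only the law of each $\lambda^n$. We may therefore
use the same coins for all $n$, and we take $\epsilon^n_k=\epsilon_k$, where
$(\epsilon_k)_{k\ge0}$ is independent of the Brownian motion $b$ driving
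$\lambda$.

\begin{definition}\label{def:mu}
Set $\mu^n(0)=\lambda(0)$. On each interval $I_k=[k/n,(k+1)/n)$, let $\mu^n$ be
the strong solution of
\begin{equation}\label{eq:mu}
d\mu^n(t)=-\gamma\mu^n(t)\,dt+\sqrt2\,db(t)
+\beta\epsilon^n(t)F(\mu^n(t))\,dt\,.
\end{equation}
When $\epsilon_k=1$, this means \eqref{eq:dyson} with $\theta=\beta$. When
$\epsilon_k=0$, the last term is absent and the coordinates are free to cross.
At the right endpoint $t$ of $I_k$, reorder the coordinates by setting
$\mu^n(t)=\mu^n(t-)^\up$.
\end{definition}

The jumps of $\mu^n$ are permutations of its coordinates, so $(\mu^n)^\up$ is
continuous.

\begin{proposition}\label{prop:law}
The processes $\lambda^n$ and $(\mu^n)^\up$ have the same law. Almost surely,
they belong to $W$ at all times $k/n$, and $\mu^n$ stays in $W$ on every $I_k$
such that $\epsilon_k=1$.
\end{proposition}

\begin{proof}
Fix the values of the coins and argue by induction on $k$. Suppose that the two
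processes have the same law on $[0,k/n]$ and belong to $W$ at time $k/n$. For
each of them, condition on the past of the driving Brownian motions up to time
$k/n$, and call $x\in W$ its position at that time. It suffices to show that
the two conditional laws on $\overline{I_k}$ are the same function of $x$, and
that the final position is in $W$.

If $\epsilon_k=1$, Dyson's theorem shows that both processes are distributed as
the solution of \eqref{eq:dyson} with $\theta=\beta$ started from $x$, which
stays in $W$.

If $\epsilon_k=0$, the linear equation of Definition \ref{def:M} is solved on
$\overline{I_k}$ by
\[
M^\beta_n(t)=\sum_{i=1}^d y_i(t)\,\chi_i^n(k/n)\,,\qquad
dy_i=-\gamma y_i\,dt+\sqrt2\,dB^i\,,\quad y(k/n)=x\,.
\]
Hence $\lambda^n=y^\up$, and by \eqref{eq:mu} the process $y$ has the same
conditional law as $\mu^n$ on $I_k$. Finally, $y((k+1)/n)$ is conditionally a
non-degenerate Gaussian vector, so its coordinates are almost surely distinct.
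\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $T<\infty$ and write $\|f\|=\sup_{t\le T}|f(t)|$. By Proposition
\ref{prop:law}, it is enough to prove that $\|(\mu^n)^\up-\lambda\|\to0$ almost
surely. By the strong law of large numbers, almost surely,
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\int_0^t(\epsilon^n(s)-p)\,ds=0\qquad\text{for all }t\ge0\,.
\end{equation}
We fix an outcome for which \eqref{eq:lln} holds, $\lambda$ satisfies
\eqref{eq:dyson} and \eqref{eq:int}, and every $\mu^n$ satisfies \eqref{eq:mu}
and stays in $W$ while $\epsilon^n=1$. The rest of the proof is deterministic.

\subsection{A perturbation of the limiting path}

The integrals in \eqref{eq:lln} are $1$-Lipschitz in $t$, so they converge
uniformly on $[0,T]$. Consequently,
\[
\sup_{t\le T}\Big|\int_0^t(\epsilon^n(s)-p)\,g(s)\,ds\Big|\longrightarrow0
\]
for every step function $g$. As $|\epsilon^n-p|\le1$, this extends by density
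to every $g\in L^1([0,T],\R^d)$, and in particular to $g=F(\lambda)$. Set
\[
G^n(t)=\beta\int_0^t(\epsilon^n(s)-p)F(\lambda(s))\,ds\,,\qquad
v^n(t)=G^n(t)+\Big(2\|G^n\|+\frac1n\Big)\rho\,.
\]
We have just shown that $\|G^n\|\to0$, and clearly
$v^n_{i+1}-v^n_i\ge1/n$ on $[0,T]$. Thus
\begin{equation}\label{eq:v}
\|v^n\|\longrightarrow0\,,\qquad v^n(t)\in W\ \text{ for all }t\le T\,.
\end{equation}
The path $u^n=\lambda+v^n$ is therefore continuous with values in $W$. By the
choice of $G^n$, it satisfies
\begin{equation}\label{eq:u}
u^n(t)=u^n(0)+\sqrt2\,b(t)
+\int_0^t\big(-\gamma\lambda(s)+\beta\epsilon^n(s)F(\lambda(s))\big)\,ds\,.
\end{equation}

\subsection{Comparison with the eigenvalues}

Let $z=\mu^n-u^n$. The Brownian terms of \eqref{eq:mu} and \eqref{eq:u} cancel.
Hence $z$ is absolutely continuous on each $I_k\cap[0,T]$ and, almost
everywhere,
\begin{align*}
z'&=-\gamma z+\beta\epsilon^n\big(F(\mu^n)-F(u^n)\big)+r\,,\\
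\text{where}\qquad r&=-\gamma v^n+\beta\epsilon^n\big(F(u^n)-F(\lambda)\big)\,.
\end{align*}
Whenever $\epsilon^n=1$, both $\mu^n$ and $u^n$ lie in $W$. Lemma
\ref{lem:ineq}(i) then gives $\langle z,z'\rangle\le|z|\,|r|$, and this bound is
immediate when $\epsilon^n=0$. It follows that, for every $a>0$,
\[
\frac{d}{dt}\sqrt{|z|^2+a}\le|r|\qquad\text{almost everywhere}.
\]
At the times $k/n$, the path $\mu^n$ is reordered while $u^n$ is continuous and
ordered, so $|z|$ does not increase, by Lemma \ref{lem:ineq}(ii). Integrating
over the successive intervals and letting $a\downarrow0$, we obtain
\[
\|z\|\le|z(0)|+\int_0^T|r(s)|\,ds\,,\qquad\text{with }z(0)=-v^n(0)\,.
\]
By Lemma \ref{lem:ineq}(ii) again,
$|(\mu^n)^\up-\lambda|\le|\mu^n-\lambda|\le|z|+|v^n|$. Therefore
\begin{equation}\label{eq:final}
\|(\mu^n)^\up-\lambda\|\le(2+\gamma T)\,\|v^n\|
+\beta\int_0^T\big|F(\lambda(s)+v^n(s))-F(\lambda(s))\big|\,ds\,.
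\end{equation}

The first term tends to $0$ by \eqref{eq:v}. For almost every $s$ we have
$\lambda(s)\in W$. At such times the integrand tends to $0$, since $F$ is
continuous on $W$, and by \eqref{eq:v} and Lemma \ref{lem:ineq}(iii) it is at
most $(1+\sqrt2\,|\rho|)\,|F(\lambda(s))|$. This bound is integrable by
\eqref{eq:int}. By dominated convergence, the right-hand side of
\eqref{eq:final} tends to $0$, which proves the theorem.\qed

\begin{rem}\label{rem:zero}
When $p=0$ there is no repulsion to keep the particles ordered, and the limit is
understood as the rearrangement of $d$ independent Ornstein--Uhlenbeck
processes. In this case $\lambda^n$ has exactly the limiting law for every $n$.
Indeed, $M_n^\beta$ stays diagonal in an eigenbasis of $M_0$. Its diagonal
entries are Ornstein--Uhlenbeck processes driven by the $B^i$, relabelled at
each time $k/n$ by a permutation which depends only on the past. The relabelled
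noise is again a standard Brownian motion in $\R^d$.
\end{rem}

\begin{rem}
Proposition \ref{prop:law} was proved for fixed values of the coins, and Section
\ref{sec:proof} uses them only through \eqref{eq:lln}. Theorem \ref{main}
therefore holds for every deterministic array $(\epsilon^n_k)$ of zeros and ones
satisfying \eqref{eq:lln}, for instance a periodic pattern with a proportion $p$
of ones.
\end{rem}

\end{document}
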